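# Unlocked stripe ground states of spin-tensor–momentum-coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferromagnetic spin-1 condensate with spin-tensor–momentum coupling (STMC) has been predicted to have five ground-state phases, with stripes locked to the Raman wave vector, and to show long-period stripes only out of equilibrium. Here we derive matching upper and lower bounds on its Gross-Pitaevskii energy for weak spin interaction, with no ansatz and uniformly in the volume. We find a sixth phase, an unlocked spin stripe with a long tunable period and visibility near 100%. It emerges from the locked stripe through a continuous transition at which the period diverges. The same transition occurs in the microwave-dressed version of the model, where a first-order transition and a maximum period had been predicted. We also obtain the exact leading-order boundaries of the five known phases, which differ from the variational ones.

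*Introduction.*—Raman lasers couple the spin of an ultracold atom to its momentum [1], and a condensate occupying two minima of the resulting band forms a stripe with supersolid properties [2–4]. The period is usually below the optical wavelength, so the stripe is hard to image.

Luo, Sun and Zhang [5] proposed coupling the momentum to a spin tensor, which has since been realized with fermions [6]. Using a two-plane-wave ansatz, they found three plane-wave phases (I–III) and two stripe phases (IV, V). They concluded that the two momenta in a ground-state stripe always differ by exactly $2k_R$. Their long-period, high-visibility stripe was an excited state produced by a ramp. Luo and Zhang [7] later obtained such a stripe as a variational ground state by adding a microwave field. Its period is bounded at fixed interaction, because it gives way to a uniform state in a first-order transition.

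This leaves two questions: *i*) What are the ground states when no ansatz is imposed? *ii*) Can they have an arbitrarily long period?

In this Letter we address both for weak spin interaction. Our main results are:

*i*) The five phases of Ref. [5] survive at fixed density, but the boundaries of phase V change at leading order. The quintuple point lies at $g_0\bar n=2E_R$.

*ii*) At low density the same Hamiltonian has a sixth phase (VI), whose momenta are not locked. It has the period and visibility of the dynamical stripe of Ref. [5], but it is the ground state.

*iii*) The stripe unlocks continuously into a soliton lattice whose period diverges at an explicit threshold. This also happens in the model of Ref. [7], at ordinary densities.

*The model.*—We use the recoil units $k_R$ and $E_R=k_R^2/2m$. Let $u,v,w$ be the amplitudes in $|0\rangle$, $|+\rangle$ and the dark state $|-\rangle$, where $|\pm\rangle=(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$. The energy per particle of Ref. [5], in the laboratory frame, is

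$$
\varepsilon=\Big\langle|\nabla\psi|^2+\Delta(|v|^2+|w|^2)+4S\,\mathrm{Re}(e^{2ix}u^*v)+\frac g2n^2-\frac\gamma2|\mathbf F|^2\Big\rangle. \tag{1}
$$

Here $\psi=(u,v,w)$ and $n=|\psi|^2$. Brackets denote the volume average, and $\langle n\rangle=1$. The couplings are $S=\Omega/\sqrt2$, $g=g_0\bar n>0$ and $\gamma=-g_2\bar n>0$, and we set $r=\gamma/g$. The spin density is

$$
\mathbf F=2(\mathrm{Re}\,u^*v,\ \mathrm{Im}\,w^*u,\ \mathrm{Re}\,v^*w),\qquad |\mathbf F|^2=n^2-|v^2-u^2-w^2|^2 .
$$

We minimize Eq. (1) over all wave functions in a periodic box of dimension up to three and call the minimum $\varepsilon_g$. The box length along $x$ is a multiple of $\pi$ and is sent to infinity first.

Write $S=\sin2\theta$, $C=\cos2\theta$, $c=\cos\theta$ and $s=\sin\theta$. At $\Delta=0$ the two band minima are $2C$ apart, so they miss the Raman wave number 2 by

$$
q=2k=2-2\sqrt{1-\Omega^2/2}\simeq\Omega^2/2 .
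$$

We change variables exactly to dressed fields $f=(a,b,w)$:

$$
u=ca-se^{2ix}b,\qquad v=cb-se^{-2ix}a. \tag{2}
$$

Let $\rho=|f|^2$, $\chi=f/\sqrt\rho$ and $z=2\chi_1^*\chi_2=te^{-i\varphi}$. The kinetic energy favors $\partial_x\varphi=q$, while spin-changing collisions favor $\varphi=0$ or $\pi$. We call a state *locked* when $z$ is constant. The competition is governed by $q^2/\gamma$.

We work on the scale on which stripes occur,

$$
g\le M,\qquad S^2\le Mr,\qquad|\Delta|\le M\gamma, \tag{3}
$$

where $M$ is any fixed constant. Constants in $O(\cdot)$ and $\lesssim$ depend only on $M$ unless stated otherwise. We say that a profile holds *locally* if the mean absolute deviation of the ground state from it tends to zero. The deviation is measured on a randomly placed $x$ interval containing a fixed number of periods, with the best choice of the profile's phase. All proofs are in the Supplementary Materials.

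*Phase diagram.*—Define $\kappa=g/(2+g)$ and

$$
U(\chi)=\Delta(1-|\chi_1|^2)+S^2|\chi_3|^2+2\kappa S^2|\chi_1\chi_2|^2-\frac\gamma2|\mathbf F(\chi)|^2. \tag{4}
$$

**Result 1.** Assume (3), $q^2\le M\gamma$ and small $r$. Then

$$
\varepsilon_g=\frac g2-S^2+\min_{|\chi|=1}U+O(\gamma\sqrt r+q^2). \tag{5}
$$

In every ground state, $\langle\rho(U-\min U)\rangle$ is of the order of this error. With $J_V=2\gamma-\kappa\Omega^2$, the minimum is the lowest admissible entry of the following table.

| Phase | Occupied | $U$ | Admissible if |
|---|---|---|---|
| I | $a$ | $0$ | always |
| II | $b$ | $\Delta$ | always |
| III | $b,w$ | $\Delta-(2\gamma-S^2)^2/8\gamma$ | $S^2<2\gamma$ |
| IV | $a,w$ | $-(2\gamma-S^2-\Delta)^2/8\gamma$ | $\lvert\Delta+S^2\rvert<2\gamma$ |
| V | $a,b$ | $-(J_V-\Delta)^2/4J_V$ | $\lvert\Delta\rvert<J_V$ |

At fixed $g$ we have $q^2=O(\gamma r)$, so this diagram becomes exact as $r\to0$.

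The table has the form of the perturbation analysis in Ref. [5], which has $g/2$ in place of $\kappa$. The full two-plane-wave ansatz gives $2g/(4+g)$. Both miss harmonics that screen the density modulation at first order in $\Omega$. Our $\kappa$ agrees with the perturbative energy of the spin-1/2 stripe [11].

The difference is large. On the line $\Delta=0$ and for $g>2$, the III–IV–V triple point lies at $\Omega^2=16\gamma/(2+g)$. At $g=3$, the value used in Ref. [5], this is $16\gamma/5$, against $8\gamma/7$ for the ansatz. The quintuple point is at

$$
g=2,\qquad\Omega^2=4\gamma,\qquad\Delta=0,
$$

against $g=4/3$ for the ansatz. The ansatz also loses phase V on this line for $g>4$, whereas the true phase survives for every $g$.

*Unlocked stripe state.*—When $q^2\gg\gamma$, locking costs more than it gains. In this regime $r$ need not be small. Let $\delta=\sqrt\gamma/q$ and $J=\gamma(1-S^2/2)-gS^2$.

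**Result 2.** Assume (3), $r\le1/2$, $\Omega\le1$ and small $\delta$. Then

$$
\varepsilon_g=\frac g2-S^2+\frac\Delta2-\frac{\gamma S^2}4+\min_{|m|\le1}\Big[-\frac{C\Delta m}2-\frac J4(1-m^2)\Big]+O(\gamma\delta^2). \tag{6}
$$

For $C|\Delta|>J$ the minimum is plane wave I or II. For $C|\Delta|<J$ it is phase VI, with $m=C\Delta/J$. If $J\ge\gamma/M$ and $|m|\le1-1/M$, every ground state locally has

$$
F_x=\sqrt{1-m^2}\,\big[c^2\cos(qx+\phi_0)+s^2\cos((4-q)x-\phi_0)\big]-S\cos2x. \tag{7}
$$

The mean error on $N$ periods is $O(\delta+N\delta^2)$.

At $\Delta=0$, phase VI fills the range $\gamma^{1/4}\ll\Omega<2\sqrt{r/(2+r)}$. Its two momenta differ by $2-q$, so the rule that they always differ by 2 fails. The averaged energy (6) has the structure known from spin-1/2 condensates [2,3], and a slow beat of the type (7) was noted for that case in the appendix of Ref. [7]. What is new is that this state defeats the locking in Eq. (1), together with every other wave function.

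A $\pi/2$ spin rotation maps $F_x$ onto the populations $(n\pm F_x)/2$. After averaging over the optical scale, these show stripes with

$$
\text{period}=\frac{\lambda}{q},\qquad\text{visibility}=\frac{1+C}2\sqrt{1-m^2},
$$

where $\lambda=2\pi/k_R$. For $^7$Li, $r\simeq0.46$ [13] and phase VI extends to $\Omega\simeq0.86$. At $\Omega=0.5$, $\Delta=0$ and $\lambda=671$ nm, the leading-order period is $5.2\,\mu$m and the visibility is 97%. Here $\delta^2\simeq60\gamma$.

*Unlocking transition.*—It remains to treat $q^2\sim\gamma$. Set $\beta=\kappa\Omega^2$ and $d=\Delta$, and define $h$ by $\varepsilon_g=g/2-S^2+d/2+h/4$. Let

$$
q_c=\frac{\sqrt{8\gamma}}\pi,\qquad
\Lambda=\begin{cases}2\gamma-q^2,&2q^2\le\gamma,\\ \gamma+\gamma^2/4q^2,&2q^2\ge\gamma.\end{cases}
$$

**Result 3.** Assume (3), $\gamma/M\le q^2\le M\gamma$ and $r\to0$. Up to errors $O(\gamma\sqrt r)$ in $h$, the following hold.

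(a) If $|d|\ge\Lambda-\beta$, a plane wave is optimal and $h=-2|d|$. If $|d|<\Lambda-\beta$, with the ratios to $\gamma$ fixed, $h$ is lower by an amount of order $\gamma$.

(b) If $2q^2\le\gamma$ and $|d|<\Lambda-\beta$, the locked stripe is optimal and $h=-(\Lambda-\beta)-d^2/(\Lambda-\beta)$. If $2q^2>\gamma$ and $2\gamma-q^2-\beta<|d|<\Lambda-\beta$, the ground state is neither a plane wave nor locked.

(c) Let $d=0$ and $\beta\le3\gamma/5$. For $q\le q_c$ the locked stripe is optimal and $h=q^2+\beta-2\gamma$. For $q>q_c$ we have $h=q^2+\beta-2\gamma/\nu^2$, and every ground state locally has

$$
F_x=\mathrm{sn}\!\Big(\frac{\sqrt{2\gamma}}{\nu}(x-x_0),\nu\Big),\qquad\frac{\mathbf E(\nu)}\nu=\frac q{q_c}. \tag{8}
$$

Here $\nu$ is the elliptic modulus, and $\mathbf K,\mathbf E$ are the complete elliptic integrals.

The period of Eq. (8) is

$$
\ell=\frac{4\nu\mathbf K(\nu)}{\sqrt{2\gamma}}\simeq\sqrt{\frac2\gamma}\,\ln\frac{q_c}{q-q_c}\qquad(q\downarrow q_c).
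$$

It tends to $2\pi/q$ at large $q$, in agreement with Eq. (7). Since $\partial h/\partial q=2q-4\pi/\ell$, the V–VI transition is continuous. It occurs at $\Omega^4=32\gamma/\pi^2$. On the plane-wave boundary, locked and unlocked stripes meet at a Lifshitz point, $2q^2=\gamma$. For $\Delta=0$ this point is $g=9r/2$, $\Omega^2=3r$.

The soliton lattice is the classical one of commensurate–incommensurate transitions [8,9], and has been proposed for tunnel-coupled condensates [10]. Related phase diagrams are known for chiral magnets [12]. Result 3 shows that it is the global minimum of the three-component functional (1).

So far, unlocking requires $g\lesssim r$. This is mild for $^7$Li but means a very dilute gas for $^{87}$Rb. The microwave field of Ref. [7] removes the restriction. It gives the dark state its own detuning, so that $\Delta|w|^2$ in Eq. (1) becomes $\Delta_w|w|^2$. For fixed $\Delta<0$ and small $\Omega$, the bright band has its minimum $E_0$ at a momentum shifted by $k_0\simeq4\Omega^2/(4+|\Delta|)^2$.

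**Result 4.** Fix $\Delta<0$. Assume $g\le M$, $|\Delta_w-E_0|\le M\gamma$, $\gamma/M\le k_0^2\le M\gamma$ and $r\to0$. Then Result 3 holds for this model with

$$
(q,\beta,d)=(k_0,\,0,\,\Delta_w-E_0).
$$

In it, $-S^2$ is replaced by $E_0$ and $F_x$ by $F_z$. The errors are $O(\gamma r^{1/4})$, with constants depending also on $\Delta$.

The locked state is now the polarized plane wave of Ref. [7], and the stripe appears directly in the populations $n_{\uparrow,\downarrow}=(1\pm F_z)/2$ with unit visibility. At resonance the transition between them is continuous and occurs at $k_0^2=8\gamma/\pi^2$. In this limit, the first-order transition and the maximum period are therefore artifacts of the ansatz.

*Conclusions.*—We have determined ground states of STMC condensates without an ansatz, corrected the five-phase diagram, and found an unlocked phase whose period can be made arbitrarily long.

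The results are asymptotic statements of mean-field theory, and we have not computed the constants in the error terms. They establish stripe order over many periods, but not exact periodicity at nonzero $r$ or $\delta$. For $q^2\sim\gamma$, we have not solved the part of the stripe region outside cases (b) and (c), nor located the unlocking transition when $r$ is of order one.

## Supplementary Materials

Primes denote $\partial_x$. Lower bounds discard the nonnegative transverse gradient energy. Trial profiles are defined on the whole line, then cut off near the ends of the box and renormalized. The cost of doing so vanishes with the box length.

### Dressed fields

Put $\tilde u=e^{-ix}u$, $\tilde v=e^{ix}v$ and $p=-i\partial_x$. At $\Delta=0$ the Hamiltonian on $(\tilde u,\tilde v)$ is $h_b=(p+\sigma_z)^2+2S\sigma_x$. With $L=p+\sigma_z+iS\sigma_y$ and $T_0=c-s\sigma_x$, multiplication of Pauli matrices gives

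$$
h_b+S^2=L^\dagger L,\qquad LT_0=T_0(p+C\sigma_z).
$$

Equation (2) says $(\tilde u,\tilde v)=T_0(e^{-ix}a,e^{ix}b)$. Write it as $\psi=Tf$, and let $Df=(a'-ika,\ b'+ikb,\ w')$. The excess energy $\mathcal E=\varepsilon+S^2-g/2$ is then exactly

$$
\mathcal E=\Big\langle|\nabla_\perp\psi|^2+|TDf|^2+S^2|w|^2+\Delta(|v|^2+|w|^2)+\frac g2(n-1)^2-\frac\gamma2|\mathbf F|^2\Big\rangle. \tag{S1}
$$

The eigenvalues of $T^2$ are $1\pm S$ and $1$, and

$$
n=\rho\,[1-S\,\mathrm{Re}(e^{2ix}z)]. \tag{S2}
$$

### Reduced energy density

Assume (3), $q^2\le M\gamma$ and small $r$. Then $S\lesssim\sqrt r$, $\gamma\lesssim r$, $k\lesssim\sqrt\gamma$ and $gS^2\lesssim\gamma$.

The trial state $f=(e^{ikx},0,0)$ has $\mathcal E\le|\Delta|$. Using $|\mathbf F|\le n$ and $\langle n^2\rangle=1+\langle(n-1)^2\rangle$ in Eq. (S1), a ground state has $\langle|Df|^2\rangle\lesssim\gamma$ and $\langle(n-1)^2\rangle\lesssim r$. With Eq. (S2),

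$$
\langle|f'|^2\rangle\lesssim\gamma,\qquad\langle(\rho-1)^2\rangle\lesssim r. \tag{S3}
$$

*Lower bound.* We show that

$$
\mathcal E\ge\big\langle\rho\,(|D\chi|^2+U)\big\rangle-O(\gamma\sqrt r). \tag{S4}
$$

By (S3), replacing $T$ by 1 in the kinetic, detuning and spin terms costs $O(\gamma\sqrt r)$. So does replacing $\rho^2$ by $\rho$ in the spin term. With $R=\sqrt\rho$ we have $|Df|^2=R'^2+\rho|D\chi|^2$. It therefore suffices to prove

$$
\Big\langle R'^2+\frac g2(n-1)^2\Big\rangle\ge\frac{\kappa S^2}2\langle\rho|z|^2\rangle-O(\gamma\sqrt r). \tag{S5}
$$

Let $\hat z=\min(\rho,1)z$, so that $|\hat z|\le1$ and $|\hat z'|\lesssim|f'|$. Write $e^{2ix}\hat z=X+iY$. Equation (S2) gives

$$
n-1=2(R-1)-SX+O\big((\rho-1)^2+S|\rho-1|\big).
$$

Use $(n-1)^2\ge2\xi(n-1)-\xi^2$ with $\xi=-(1-\kappa)SX$. Since $g(1-\kappa)=2\kappa$,

$$
\frac g2\langle(n-1)^2\rangle\ge\big\langle-4\kappa S(R-1)X+\kappa(1+\kappa)S^2X^2\big\rangle-O(gr^{3/2}),
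$$

and $gr^{3/2}=\gamma\sqrt r$. As $2X=Y'-\mathrm{Im}(e^{2ix}\hat z')$, integration by parts gives

$$
-4\kappa S\langle(R-1)X\rangle=2\kappa S\langle R'Y\rangle+O(\gamma^{3/2}).
$$

Next, $R'^2+2\kappa SR'Y\ge-\kappa^2S^2Y^2$. Another integration by parts gives $\langle e^{4ix}\hat z^2\rangle=O(\sqrt\gamma)$. Hence $\langle X^2\rangle$ and $\langle Y^2\rangle$ both equal $\frac12\langle\rho|z|^2\rangle+O(\sqrt r)$. Adding these estimates proves (S5).

*Upper bound.* Let $\chi(x)$ be a unit profile with $|\chi'|^2+S^2|\chi_3|^2\lesssim\gamma$. Put $X+iY=e^{2ix}z$ and take $f=(1+\kappa SX/2)\chi$. Normalization changes $f$ by a factor $1+O(r)$. Then

$$
n-1=-(1-\kappa)SX+O(r),\qquad R'=-\kappa SY+O(\kappa S\sqrt r).
$$

Because $\kappa^2+g(1-\kappa)^2/2=\kappa$, we obtain

$$
\mathcal E\le\langle|D\chi|^2+U\rangle+O(\gamma\sqrt r). \tag{S6}
$$

### Locked phases

Take for $\chi$ a constant minimizer of $U$. Then $|D\chi|^2\le k^2$, and $U\le0$ implies $S^2|\chi_3|^2\lesssim\gamma$. Equations (S4) and (S6), with $\langle\rho\rangle=1+O(\sqrt r)$, give Eq. (5) and the bound on $\langle\rho(U-\min U)\rangle$.

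Let $x_j=|\chi_j|^2$. Maximizing $|\mathbf F|^2=1-|\chi_2^2-\chi_1^2-\chi_3^2|^2$ over phases gives

$$
U=\Delta(1-x_1)+S^2x_3+2\kappa S^2x_1x_2-\frac\gamma2+\frac\gamma2\big(2\max_jx_j-1\big)_+^2 .
$$

This function is continuously differentiable and is quadratic on four pieces of the simplex. For $S>0$ its Hessian has a negative direction on each piece:

- Where $x_1,x_2\le1/2$, it is strictly concave along $(1,-1,0)$.
- Where $x_1\ge1/2$ or $x_2\ge1/2$, its Hessian determinant in $(x_1,x_2)$ is $-4\kappa^2S^4$.

At an interior point, a half-plane of directions leads into a single piece, so there is no interior minimum. On an edge, $|\mathbf F|^2=4x_ix_j$, and minimizing a quadratic gives the table. The vertex $x_3=1$ always lies above phase II.

At $\Delta=0$, set $y=\Omega^2/4\gamma$. Phases III and IV have $U=-\gamma(1-y)^2/2$, and phase V has $U=-\gamma(1-2\kappa y)/2$. They cross at $y=2(1-\kappa)$. This point reaches the end $y=1$ of phases III and IV when $\kappa=1/2$.

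For comparison, the ansatz of Ref. [5] restricts phase V to $u=a_0+a_1e^{2ix}$ and $v=b_0+b_1e^{-2ix}$, with $a_0^2+b_0^2=1$ at lowest order. To second order in $S$, the amplitudes $a_1,b_1$ contribute

$$
4(a_1^2+b_1^2)+4S(a_1b_0+b_1a_0)+g(a_0a_1+b_0b_1)^2 .
$$

The minimum is $-S^2+4S^2a_0^2b_0^2\,g/(4+g)$. This amounts to $\kappa\to2g/(4+g)$.

### Unlocked stripe states

Assume the hypotheses of Result 2. Since $S^2\le q\le2S^2$, we have $g\lesssim\gamma/S^2\lesssim\delta^2S^2$ and $gS\lesssim\delta\sqrt\gamma$.

Define $A=e^{-ikx}a$ and $B=e^{ikx}b$, and set $\varrho=|A|^2+|B|^2$, $m=|A|^2-|B|^2$ and $Z=2A^*B$. Then $|Z|^2=\varrho^2-m^2$. With $n_b=|u|^2+|v|^2$, Eq. (2) gives

$$
\begin{aligned}
n_b&=\varrho-S\,\mathrm{Re}(Ze^{i(2-q)x}),\\
2|v|^2&=\varrho-Cm-S\,\mathrm{Re}(Ze^{i(2-q)x}),\\
F_x&=c^2\mathrm{Re}(Ze^{-iqx})-S\varrho\cos2x+s^2\mathrm{Re}(Ze^{i(4-q)x}).
\end{aligned}\tag{S7}
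$$

*Dark state.* Add $-\mu\langle n-1\rangle=0$ to Eq. (S1), with $\mu=O(\gamma)$ chosen below. Since $F_y^2+F_z^2\le4n_b|w|^2$, the non-gradient terms containing $w$ are at least

$$
|w|^2\big[S^2+\Delta-\mu-g+(g-2\gamma)n_b\big]\ge\tfrac12S^2|w|^2
$$

for small $\delta$. The remaining potential is

$$
P(x,A,B)=\Delta|v|^2+\frac g2(n_b-1)^2-\frac\gamma2F_x^2-\mu(n_b-1).
$$

*Averaged potential.* The mean of $P$ over $x$ at fixed $A,B$ is

$$
\bar P=\frac\Delta2(\varrho-Cm)+\frac g2(\varrho-1)^2-\frac{\gamma S^2}4\varrho^2-\frac J4(\varrho^2-m^2)-\mu(\varrho-1).
$$

Let $m_*$ minimize the bracket in Eq. (6), and let $P_*$ be the value of $\bar P$ at $\varrho=1$, $m=m_*$. Note that $g/2-(\gamma S^2+J_+)/4\ge g/3$, where $J_+=\max(J,0)$.

If $C|\Delta|<J$, choose $2\mu=\Delta-\gamma S^2-J$. Completing squares gives

$$
\bar P-P_*\ge\frac g3(\varrho-1)^2+\frac J4(m-m_*)^2. \tag{S8}
$$

Otherwise choose $2\mu=\Delta-C|\Delta|-\gamma S^2$, and put $y=\varrho-m_*m\ge0$ with $m_*=\pm1$. For $J>0$ use $y^2-2y(\varrho-1)\ge-(\varrho-1)^2$. For $J\le0$ drop the nonnegative $J$ term. Either way,

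$$
\bar P-P_*\ge\frac g3(\varrho-1)^2+\frac y2(C|\Delta|-J_+).
$$

*Oscillating terms.* By Eq. (S7), $P-\bar P$ is a finite sum of polynomials in $A,B$ and their conjugates, each multiplied by a plane wave. One term has amplitude $O(gS)$ and wave number $2-q\ge1$. All the others have amplitude $O(\gamma)$ and wave number at least $q$.

Let $\zeta(\varrho)\in[0,1]$ be a smooth cutoff, equal to 1 below a large constant $\varrho_0$ and to 0 above $2\varrho_0$. Integrating each plane wave by parts gives

$$
\big|\langle\zeta(P-\bar P)\rangle\big|\lesssim(gS+\gamma/q)\,\langle|Df|\rangle\lesssim\delta\sqrt\gamma\,\langle|Df|^2\rangle^{1/2}.
$$

For $\varrho\ge\varrho_0$, both $P-P_*$ and $\bar P-P_*$ are comparable to $g\varrho^2$. This follows from $n_b\ge(1-S)\varrho$, $|F_x|\le n_b$ and $\gamma\le g/2$. Hence $\zeta\bar P+(1-\zeta)P-P_*\gtrsim\bar P-P_*$ everywhere. Absorbing the oscillating terms in half of the kinetic energy, we find, for a constant $c_1>0$,

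$$
\mathcal E\ge P_*+c_1\big\langle|Df|^2+S^2|w|^2+\bar P-P_*\big\rangle-O(\gamma\delta^2). \tag{S9}
$$

Constant $A,B$ with $\varrho=1$, $m=m_*$ and $w=0$ give $\mathcal E=P_*$. This proves Eq. (6).

In a ground state, the bracket in Eq. (S9) is therefore $O(\gamma\delta^2)$. Inside phase VI, Eq. (S8) shows that $\varrho-1$, $m-m_*$ and $|Z|-\sqrt{1-m_*^2}$ are $O(\delta)$ in the mean. Also $\langle|Z'|\rangle\lesssim\delta\sqrt\gamma=\delta^2q$, so over $N$ periods $Z$ changes by $O(N\delta^2)$ in the mean. Equation (S7) then gives Eq. (7).

### Soliton lattice

Assume the hypotheses of Result 3, which imply $S^2\ge2\gamma$ for small $r$.

*Reduction to $t$ and $\varphi$.* Write $\chi_j=\lambda_je^{i\alpha_j}$, so that $t=2\lambda_1\lambda_2$ and $\varphi=\alpha_1-\alpha_2$. On the unit sphere, $t$ has squared gradient $4(\lambda_1^2+\lambda_2^2-t^2)\le4(1-t^2)$. We also have

$$
\lambda_1^2(\alpha_1'-k)^2+\lambda_2^2(\alpha_2'+k)^2\ge\tfrac14t^2(\varphi'-q)^2,
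$$

together with $|\mathbf F(\chi)|^2\le t^2\cos^2\varphi+4\lambda_3^2$ and $|2\lambda_1^2-1|\le\sqrt{1-t^2}$. Hence $4(|D\chi|^2+U)\ge2d+H$, where

$$
H=\frac{t'^2}{1-t^2}+t^2\big[(\varphi'-q)^2+\beta-2\gamma\cos^2\varphi\big]-2|d|\sqrt{1-t^2}. \tag{S10}
$$

For any given $t(x)$ and $\varphi(x)$, equality is attained. Take $\chi_3=0$, put the larger amplitude in the component favored by $d$, and fix the common phase by $\lambda_1^2(\alpha_1'-k)+\lambda_2^2(\alpha_2'+k)=0$. Equation (S6) thus turns such profiles into trial states.

*Completing squares.* We follow the idea of Ref. [14]. Let $W(\varphi)$ be periodic, with $|W|+|\dot W|\lesssim\sqrt\gamma$, where a dot denotes $d/d\varphi$. For $\Phi=2t^2W$,

$$
\begin{aligned}
H-\Phi'={}&\frac{[t'-2t(1-t^2)W]^2}{1-t^2}+t^2(\varphi'-q-\dot W)^2-2|d|\sqrt{1-t^2}\\
&+t^2\big[\beta-\dot W^2-2q\dot W-2\gamma\cos^2\varphi-4(1-t^2)W^2\big].
\end{aligned}\tag{S11}
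$$

The total derivative is negligible even with the weight $\rho$. To see this, let $\zeta=\min(2\rho,1)$. Then

$$
\langle\rho\Phi'\rangle=\langle(\rho-\zeta)\Phi'\rangle-\langle\zeta'\Phi\rangle .
$$

We have $|\Phi'|\lesssim\sqrt\gamma\,|f'|/\sqrt\rho$ and $|\rho-\zeta|\lesssim\sqrt\rho\,|\rho-1|$. Also $|\zeta'|\lesssim|\rho-1||f'|$, because $\zeta'$ is supported in $\rho\le1/2$. By (S3), $\langle\rho\Phi'\rangle=O(\gamma\sqrt r)$. Any constant of order $\gamma$ that bounds Eq. (S11) from below therefore bounds $h$, up to $O(\gamma\sqrt r)$.

*Parts (a) and (b).* Choose $W=-\frac\alpha2\sin2\varphi$ with $\alpha=\min(q,\gamma/2q)$. Since $\dot W^2+4W^2=\alpha^2$, the last bracket in Eq. (S11) is at least

$$
\beta-\alpha^2-\gamma+(2q\alpha-\gamma)\cos2\varphi\ge\beta-\Lambda .
$$

Thus $H-\Phi'\ge-(\Lambda-\beta)t^2-2|d|\sqrt{1-t^2}$. The minimum over $t$ is $-2|d|$, at $t=0$, if $|d|\ge\Lambda-\beta$. Otherwise it is $-(\Lambda-\beta)-d^2/(\Lambda-\beta)$. For $2q^2\le\gamma$, the latter value is attained by $\varphi=0$ and constant $t$.

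For $2q^2>\gamma$, take

$$
\varphi'=q-\alpha\cos2\varphi,\qquad t=\tau\,(1-\alpha\cos2\varphi/q)^{-1/2}.
$$

Then $t'=2tW$, and Eq. (S11) gives

$$
\langle H\rangle=-2|d|+(|d|+\beta-\Lambda)\langle t^2\rangle+O(\gamma\tau^4),
$$

with a constant depending on $\alpha/q$. For $|d|<\Lambda-\beta$ and small $\tau$, this is below $-2|d|$. In contrast, any constant $z$ has $H\ge-2|d|+(|d|+\beta+q^2-2\gamma)t^2$. This completes (a) and (b).

*Part (c).* Take $\dot W=\omega(\varphi)-q$ and $W(0)=0$, with

$$
\omega=\begin{cases}(q/q_c)\sqrt{2\gamma}\,|\sin\varphi|,&q\le q_c,\\ \sqrt{2\gamma(\nu^{-2}-\cos^2\varphi)},&q>q_c.\end{cases}
$$

In both cases $\omega$ has mean $q$ over $\varphi$. So $W$ is odd and $\pi$-periodic, and it vanishes at $\pi/2$. Set $\nu=1$ for $q\le q_c$, and let $B_0=2\gamma/\nu^2-q^2-\beta$. Equation (S11) yields

$$
H-\Phi'\ge-B_0+t^2(\varphi'-\omega)^2+(1-t^2)(B_0-4t^2W^2). \tag{S12}
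$$

We check that the last term is nonnegative.

- For $q\le q_c$, we have $B_0\ge(2-8/\pi^2)\gamma-\beta$. For $q>q_c$, $q^2$ is at most the mean of $\omega^2$, which is $2\gamma/\nu^2-\gamma$, so $B_0\ge\gamma-\beta$. In both cases $B_0\ge0.4\gamma$.
- On $[0,\pi/2]$ we have $0\le\ddot W\le\sqrt{2\gamma}\cos\varphi$. Comparison of convex functions with zero end values gives
$$
0\ge W\ge\sqrt{2\gamma}\,(1-\cos\varphi-2\varphi/\pi)\ge-0.211\sqrt{2\gamma}.
$$
Hence $4W^2<0.36\gamma$.

It follows that $h\ge-B_0-O(\gamma\sqrt r)$. The value $-B_0$ is attained at $t=1$, with $\varphi=0$ for $q\le q_c$ and with $\varphi'=\omega(\varphi)$ for $q>q_c$.

In a ground state, Eq. (S12) now gives

$$
\big\langle\rho\,[t^2(\varphi'-\omega)^2+\gamma(1-t^2)]\big\rangle\lesssim\gamma\sqrt r .
$$

Equation (S3) gives $\langle\rho t'^2/(1-t^2)\rangle\lesssim\gamma$. By the Cauchy–Schwarz inequality, $\tilde z=\zeta z$ satisfies

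$$
\langle|\tilde z'+i\omega(\varphi)\tilde z|\rangle\lesssim\sqrt\gamma\,r^{1/4},\qquad\langle1-|\tilde z|\rangle\lesssim\sqrt r .
$$

The map $\tilde z\mapsto\omega(\varphi)\tilde z$ has Lipschitz constant $O(\sqrt\gamma)$. On intervals of length proportional to $\gamma^{-1/2}$, Grönwall's inequality shows that $\tilde z$ is close in the mean to $e^{-i\varphi}$, with $\varphi$ an exact solution of $\varphi'=\omega(\varphi)$. Finally, $F_x=\mathrm{Re}\,\tilde z+O(\sqrt r)$ in the mean, and $\cos\varphi$ is the elliptic function in Eq. (8).

### Resonant dark band

Assume the hypotheses of Result 4, so that $S\lesssim r^{1/4}$. The bright Hamiltonian is now $h_b+\Delta(1-\sigma_z)/2$.

For small $S$, its lower band has a critical point $p_0$ near 1, with energy $E_0$ and eigenvector $(-s_0,c_0)$, where $s_0\simeq2S/(4+|\Delta|)$. Stationarity gives $p_0=c_0^2-s_0^2$, so $k_0=1-p_0=2s_0^2$. In place of Eq. (2), use the unitary change of variables

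$$
u=e^{2ix}(c_0a-s_0b),\qquad v=c_0b+s_0a .
$$

Let $\Pi=k_0-i\partial_x$. On $(b,a)$, the bright Hamiltonian minus $E_0$ is

$$
\begin{pmatrix}\Pi^2&-4s_0c_0\Pi\\-4s_0c_0\Pi&(\Pi+2p_0)^2+|\Delta|+O(S^2)\end{pmatrix}\ \ge\ \begin{pmatrix}(1-S)\Pi^2&0\\0&|\Delta|/2\end{pmatrix}. \tag{S13}
$$

The inequality holds for small $S$ because $8s_0c_0|\Pi b||a|\le S|\Pi b|^2+O(S)|a|^2$. It also shows that $E_0$ is the global minimum of the band.

Comparison with the trial state $w=1$ gives

$$
\langle|b'|^2+|w'|^2+|a|^2\rangle\lesssim\gamma,\qquad\langle(n-1)^2\rangle\lesssim r .
$$

Now take $f=(w,b)$ and define $\rho$, $\chi$ and $z$ from it as before. Since $|\rho-1|\le|n-1|+\min(|a|^2,1)$, the bounds (S3) hold. Moreover,

$$
|\mathbf F|^2=\rho^2(\mathrm{Re}\,z)^2+O(Sn^2+|a|n^{3/2}),
$$

$$
\langle|a|n^{3/2}\rangle\le\langle|a|\sqrt n\rangle+\langle n|n-1|\rangle\lesssim\sqrt r .
$$

Dropping $g(n-1)^2/2\ge0$ and repeating the steps that led to Eq. (S10), we get

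$$
4(\varepsilon_g-E_0-g/2)\ge\langle\rho(2d+H)\rangle-O(\gamma r^{1/4}),
$$

with $(q,\beta,d)=(k_0,0,\Delta_w-E_0)$.

Conversely, trial states with $a=0$ and $\rho=1$ have $n=1$ exactly and feel only the entry $\Pi^2$ of Eq. (S13). Their energy satisfies $4(\varepsilon-E_0-g/2)=2d+\langle H\rangle+O(\gamma S)$.

The analysis of Eq. (S11) used only these two bounds and (S3). It therefore applies with $\sqrt r$ replaced by $r^{1/4}$. Since $F_z=\rho\,\mathrm{Re}\,z+O(Sn+|a|\sqrt n)$, the soliton lattice appears in $F_z$. This proves Result 4.
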